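# Minimal geodesics and Hilbert charts in the space of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the manifold of smooth immersed curves $c:S^1\to\mathbb R^n$, with a Sobolev-type metric of order $j$, and let $B$ be its quotient by reparametrizations. We determine in which category $B$ behaves like a Riemannian manifold.

For $j\ge2$ we prove that every geodesic is as regular as its endpoints, that optimal reparametrizations between smooth curves are smooth, and that the exponential map is Fredholm. This yields the Hopf–Rinow theorem for smooth shapes under the constant coefficient metrics. It also holds for surfaces, under the metrics of Bauer, Maor and Wirth.

In contrast, for every $j\ge1$, no ball of $B$ or of its completion is uniformly homeomorphic to a subset of a Hilbert space. This includes the square root velocity distance. For the Sobolev metrics the loss is exactly one derivative: small $C^{j+\sigma}$ neighbourhoods of an embedded curve admit bi-Lipschitz Hilbert coordinates if and only if $\sigma\ge1$.

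## 1 Introduction

A closed immersed curve is a smooth map $c:S^1\to\mathbb R^n$, $n\ge2$, with $c'\neq0$. These curves form a manifold $M$, whose tangent vectors are the smooth maps $h:S^1\to\mathbb R^n$.

Choose norms $\|h\|_c$ that do not depend on the parametrization. A path $C$ in $M$ then has length $\int_0^1\|\dot C\|_C\,dt$, and $d(c_0,c_1)$ is the infimum of the lengths of paths from $c_0$ to $c_1$. On the space of *shapes* $B=M/\mathrm{Diff}(S^1)$ we set
$$d([c_0],[c_1])=\inf_\varphi d(c_0\circ\varphi,c_1).$$
A path attaining the infimum is a *minimal geodesic*, and the corresponding $\varphi$ is an *optimal reparametrization*. For curves, $\mathrm{Diff}$ may be either the full group or its orientation preserving subgroup.

Shape Analysis asks two things of this structure. Morphing requires minimal geodesics. Averages and statistics are usually computed in linear coordinates, which should reflect the distance.

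Mennucci, Yezzi and Sundaramoorthi [MYS, §2] observed that each natural choice of function space has a defect, and called this an antinomy. With curves of Sobolev class, the usual calculus works before taking the quotient, but the quotient is not a smooth bundle. With smooth curves, the quotient is a manifold at free immersions, but one cannot count on the exponential map being onto, even locally.

We settle both sides.

* The defect of the smooth category does not occur. For the complete metrics of order $j\ge2$, any two smooth shapes in the same component are joined by a smooth minimal geodesic (Theorems 3.2 and 3.3).
* The defect of the Sobolev category cannot be repaired by any choice of atlas. Every uniformly continuous map from a ball of $B$ to a Hilbert space sends some pairs of shapes at a definite distance to arbitrarily close points (Theorem 4.1).

The second fact originates in a simple phenomenon.

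**Example 1.1.** Let $\nu$ be a unit normal field along $c$, and let $\Omega$ be a large integer. The $j$-th derivatives of the two curves $c\pm\varepsilon\Omega^{-j}\cos(2\pi\Omega x)\,\nu$ differ by an amount of order $\varepsilon$. Yet shifting the parameter by half a wavelength brings the curves within $O(1/\Omega)$ of each other. In §4 we use such shifts to fold a torus of high dimension onto itself.

### 1.1 Sobolev-type Riemannian metrics

Let $L=\operatorname{len}(c)$, $ds=|c'|\,dx$, $D_s=|c'|^{-1}\partial_x$ and $\operatorname{avg}h=L^{-1}\int h\,ds$.

**Definition 1.2.** For an integer $j\ge1$ and constants $\lambda>0$, $a_i\ge0$, $a_0a_j>0$, let
$$\|h\|_{H^j}^2=\operatorname{avg}|h|^2+\lambda L^{2j-1}\!\int|D_s^jh|^2ds,\qquad 
\|h\|_{\tilde H^j}^2=|\operatorname{avg}h|^2+\lambda L^{2j-1}\!\int|D_s^jh|^2ds,$$
$$\|h\|_{G^j}^2=\sum_{i=0}^ja_i\int|D_s^ih|^2ds .$$

The first two are the metrics of [MYS], and the third is the constant coefficient metric. We use two consequences of the Poincaré inequality, see [MYS, §3].

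* While $L$ stays in a compact subset of $(0,\infty)$, all three squared norms are uniformly equivalent to $\int(|h|^2+|D_s^jh|^2)\,ds$, and they control $\sup|h|^2$.
* For $H^j$ and $\tilde H^j$, the length $L$ is Lipschitz with constant $\lambda^{-1/2}$.

### 1.2 Previous work

Geodesic completeness of $G^j$, $j\ge2$, is due to Bruveris, Michor and Mumford [BMM]. Minimal geodesics *of Sobolev class* were constructed by Nardi, Peyré and Vialard [NPV] and by Bruveris [B1], who also treated the quotient. Completeness results have since been obtained for fractional orders [BHM], for embedded curves [DRS], and for surfaces [BMW].

These existence results do not say whether the minimizer between smooth data is smooth. Bruveris [B2] proved that it is when the parametrized endpoints are not conjugate, and left the general case open. We use his method, which goes back to Ebin and Marsden [EM], of trading smoothness of an equivariant map for spatial regularity. What we add is a Fredholm estimate valid at conjugate and focal points, and a way to use it without an inverse map. On diffeomorphism groups, Fredholm properties were established by Misiołek and Preston [MP], and regularity for several two-point problems by Heslin [He].

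The Fourier argument on quotients of tori in §4 is that of Khot and Naor [KN]. They, and Krauthgamer and Rabani [KR], also combined noise with shifts to bound the distortion of the edit distance. Embeddings of orbit spaces of linear isometry groups are studied in [CIM]. We know of no earlier result of this kind for Sobolev or elastic distances between shapes.

## 2 Spaces of curves

In this section and the next, $S^1$ may be replaced by any closed connected manifold $\Sigma$ of dimension $m$. Write $W^r=W^{r,2}(\Sigma,\mathbb R^n)$. For $r>m/2+1$, let $M^r\subset W^r$ be the open set of immersions and $\mathrm{Diff}^r$ the group of diffeomorphisms of class $W^{r,2}$. The value $r=\infty$ means smooth.

We use the following standard facts (see [IKT] for the first two). Left composition with a smooth function is a smooth map of $W^r$. The group $\mathrm{Diff}^r$ acts continuously on $W^r$. Multiplication $W^a\times W^b\to W^e$ is bounded when $a,b\ge e$ and $a+b>\max(0,e+m/2)$.

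**Definition 2.1.** A $\mathrm{Diff}^j$-invariant metric on $M^j$, $j>m/2+1$, is *admissible* if $\|h\|_c=\|A_ch\|_Y$, where $Y$ is a Hilbert space and:

1. $A:M^j\to\mathcal L(W^j,Y)$ is smooth, and each $A_c$ is bounded below;
2. for some $r\in(m/2+1,j)$ and some Hilbert space $Y_-$ into which $Y$ injects continuously, $A$ extends to a smooth map $M^r\to\mathcal L(W^r,Y_-)$.

By (1), such a metric is smooth and induces the Hilbert topology on each tangent space. So its geodesics solve a smooth ODE, and $\mathrm{Exp}$ is smooth and equivariant on its open domain. Minimizers of the energy
$$E(C)=\tfrac12\int_0^1\|A_C\dot C\|_Y^2\,dt$$
are geodesics. We will use (2) together with the remark that a bounded sequence in $Y$ which converges weakly in $Y_-$ converges weakly in $Y$.

For a closed oriented surface and $j\ge3$, the metric of [BMW] is
$$\|h\|_c^2=\int_\Sigma |h|^2+|\mathcal H|^4\big(|\nabla h|^2+|\nabla^2h|^2\big)+|\nabla^jh|^2\;d\mathrm{vol},\tag{2.1}$$
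where $\mathcal H$ is the mean curvature. In this case we use orientation preserving diffeomorphisms, as they do.

**Proposition 2.2.** *The metrics $H^j,\tilde H^j,G^j$ with $j\ge2$, and the metrics (2.1), are admissible.*

*Proof.* Take $r=j-1/4$. Let $Y$ be a product of $L^2$ spaces and Euclidean spaces, and let $Y_-$ be the same product with $W^{-1/4}$ in place of $L^2$.

For curves, the components of $A_ch$ are $\operatorname{avg}h$ or $|c'|^{1/2}D_s^ih$, multiplied by constants and powers of $L$. The powers of $|c'|$ depend smoothly on $c\in M^r$ as elements of $W^{r-1}$. They are therefore multipliers of $W^b$ for $-1/4\le b\le r-1$. This gives (2), and the same argument with $j$ in place of $r$ gives the smoothness in (1). The lower bound follows from the Poincaré inequality and repeated use of $\partial_x=|c'|D_s$.

For surfaces, let $A_ch=U_c\,(h,|\mathcal H|^2\nabla h,|\mathcal H|^2\nabla^2h,\nabla^jh)$. Here $U_c$ is the positive pointwise operator that converts the induced norms and volume into fixed reference ones. It is a smooth function of $dc$. The Christoffel symbols and $\mathcal H$ depend smoothly on $c$ in $W^{r-2}\subset L^8$. Hence $\nabla:W^b\to W^{b-1}$ is bounded and smooth in $c$ for $0<b\le r-1$, and the weighted terms lie in $L^2$. Again the same holds with $j$ in place of $r$. The lower bound is in [BMW]. ∎

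### 2.1 Reparametrizations and regularity

In this subsection the Sobolev spaces may have any Euclidean target, and $l\in\{j,j+1,\dots,\infty\}$.

**Lemma 2.3.** *A map $u\in W^j$ lies in $W^{j+p}$ if and only if, for the flow $\psi_\tau$ of every smooth vector field $X$ on $\Sigma$, the curve $\tau\mapsto u\circ\psi_\tau\in W^j$ is $C^p$ near $0$.*

*Proof.* If $u\in W^{j+p}$, the derivatives of the curve are $(X^iu)\circ\psi_\tau$. Conversely, let $\eta$ be a cutoff function in a chart, and let $X=\partial_i$ near its support. Then $(\eta u)\circ\psi_\tau=(\eta\circ\psi_\tau)(u\circ\psi_\tau)$ is $C^p$, so $\partial_i^p(\eta u)\in W^j$ for every $i$. Plancherel's theorem gives $\eta u\in W^{j+p}$. ∎

Bruveris [B2, §4] proved that a smooth equivariant map defined on an open subset of $W^j$ restricts to a smooth map between the spaces $W^l$. Hence a geodesic with initial position and velocity in $W^l$ is a smooth path in $M^l$. We need a converse.

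**Lemma 2.4.** *Let $Z\subset W^j$ be a smooth submanifold invariant under smooth flows, and let $\Phi:Z\to W^j$ be smooth and equivariant under them. Suppose that $D\Phi(z)$ has finite dimensional kernel and closed range. If $\Phi(z)\in W^l$, then $z\in W^l$.*

*Proof.* Choose finitely many smooth functions $f_i$ such that the linear map $\Lambda u=(\int_\Sigma u\cdot f_i)_i$ is injective on $\ker D\Phi(z)$. The differential of $(\Phi,\Lambda)$ at $z$ is then injective with closed range. By the inverse function theorem, $(\Phi,\Lambda)$ has a smooth left inverse $\Psi$ near $z$.

Since $\tau\mapsto z\circ\psi_\tau$ is continuous, for small $\tau$ we have
$$z\circ\psi_\tau=\Psi\big(\Phi(z)\circ\psi_\tau,\ \Lambda(z\circ\psi_\tau)\big).$$
The second argument is smooth in $\tau$, because a change of variables moves $\psi_\tau$ onto the $f_i$. The first is $C^{l-j}$ by Lemma 2.3. So the left side is $C^{l-j}$, and Lemma 2.3 applies again. ∎

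## 3 Minimal geodesics of Sobolev-type metrics

Fix an admissible metric. We apply Lemma 2.4 in two situations. In both, a point $z\in Z$ determines a geodesic, which is required to exist on $[0,1]$.

**(I) Fixed endpoints.** Here $Z$ is an open set of pairs $(c,v)\in M^j\times W^j$, and $\Phi(c,v)=(c,\mathrm{Exp}_cv)$.

**(II) One free endpoint.** Fix a smooth immersion $c_0$, and let $Q(x)$ be the orthogonal projection of $\mathbb R^n$ onto $dc_0(T_x\Sigma)$. The map $\varphi\mapsto c_0\circ\varphi$ is smooth on $\mathrm{Diff}^j$. The range of its differential is $\{(Q\circ\varphi)u:u\in W^j\}$, and we call this the tangent space to the orbit.

These spaces are the ranges of a smooth family of projections. So they form a smooth vector bundle over $\mathrm{Diff}^j$, and so do their orthogonal complements for the metric at $c_0\circ\varphi$. Let $Z$ consist of the pairs $(\varphi,v)$ with $v$ in this complement, and put $\Phi(\varphi,v)=\mathrm{Exp}_{c_0\circ\varphi}v$.

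After embedding $\Sigma$ in a Euclidean space, $Z$ is an invariant submanifold as in Lemma 2.4. In both situations $\Phi$ is equivariant.

**Proposition 3.1.** *In both situations, $D\Phi(z)$ has finite dimensional kernel and closed range at every $z\in Z$.*

*Proof.* It suffices to show that
$$\zeta_i\rightharpoonup0\ \text{ in }T_zZ\quad\text{and}\quad D\Phi(z)\zeta_i\to0\qquad\Longrightarrow\qquad\zeta_i\to0 .$$
Let $C$ be the geodesic of $z$. Given $\zeta\in T_zZ$, take a curve $z_\epsilon$ in $Z$ with derivative $\zeta$ at $\epsilon=0$, and let $C_\epsilon$ be the corresponding geodesics. The Jacobi field $J=\partial_\epsilon C_\epsilon|_0\in C^1([0,1],W^j)$ depends linearly and boundedly on $\zeta$. Note that $D\Phi(z)\zeta$ is $(J(0),J(1))$ in case (I) and $J(1)$ in case (II).

*Step 1: the second variation tends to zero.* For any $C^1$ field $V_\epsilon$, the first variation formula gives
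$$DE(C_\epsilon)V_\epsilon=\big[\langle\dot C_\epsilon,V_\epsilon\rangle_{C_\epsilon}\big]_{t=0}^{t=1}.\tag{3.1}$$
In case (I) take $V_\epsilon=J$. In case (II), with $z_\epsilon=(\varphi_\epsilon,v_\epsilon)$, take
$$V_\epsilon(t)=J(t)+(1-t)\,(Q\circ\varphi_\epsilon-I)\,J(0).$$
Then $V_0=J$ and $V_\epsilon(1)=J(1)$. Moreover $V_\epsilon(0)$ is tangent to the orbit, so the boundary term at $t=0$ vanishes for all $\epsilon$.

Differentiating (3.1) at $\epsilon=0$ gives, in both cases,
$$D^2E(C)(J,J)+DE(C)V'=O\big(\|\zeta\|\,\|D\Phi(z)\zeta\|\big).$$
Here $V'=0$ in case (I). In case (II), $V'=(1-t)\,dQ(\xi)\,J(0)$, where $\xi=\partial_\epsilon\varphi_\epsilon|_0$.

Now let $\zeta=\zeta_i$. The products $dQ(\xi_i)J_i(0)$ are bounded in $W^j$ and tend to zero uniformly, so they tend to zero weakly. Therefore $D^2E(C)(J_i,J_i)\to0$.

*Step 2: its indefinite part is negligible.* We have
$$D^2E(C)(J,J)=\int_0^1\big\|A_C\dot J+DA_C[J]\dot C\big\|_Y^2\,dt+\int_0^1\big\langle A_C\dot C,\ 2DA_C[J]\dot J+D^2A_C[J,J]\dot C\big\rangle_Y\,dt .$$
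For each $t$, the vectors $J_i(t)$ and $\dot J_i(t)$ tend to zero weakly in $W^j$, hence strongly in $W^r$. By Definition 2.1, the vector $2DA_C[J_i]\dot J_i+D^2A_C[J_i,J_i]\dot C$ is bounded in $Y$ and tends to zero in $Y_-$. So it tends to zero weakly in $Y$.

By dominated convergence the second integral tends to zero. By Step 1 the first does too. That is,
$$e_i(t):=\|A_C\dot J_i+DA_C[J_i]\dot C\|_Y\longrightarrow0\quad\text{in }L^2(0,1).$$

*Step 3: conclusion.* The operators $A_{C(t)}$ are uniformly bounded below, so
$$\|\dot J_i(t)\|_{W^j}\le K\big(\|J_i(t)\|_{W^j}+e_i(t)\big).$$
Since $J_i(1)\to0$, Gronwall's lemma, applied backwards from $t=1$, shows that $J_i\to0$ in $W^{1,2}([0,1],W^j)$. The pair $(J_i,\dot J_i)$ solves a fixed linear ODE with bounded coefficients, so $(J_i(0),\dot J_i(0))\to0$.

In case (I) this pair is $\zeta_i$. In case (II) we have $\zeta_i=(\xi_i,\dot J_i(0))$ and $J_i(0)=dc_0(\xi_i)$, with $c_0$ a smooth immersion. In both cases $\zeta_i\to0$. ∎

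**Theorem 3.2 (Regularity of geodesics).** *Consider an admissible metric of order $j$, a geodesic $C:[0,1]\to M^j$, and $l\in\{j,j+1,\dots,\infty\}$.*

1. *If $C(0),C(1)\in M^l$, then $C$ is a smooth path in $M^l$.*
2. *Suppose that $C(0)=c_0\circ\varphi$ with $c_0$ smooth and $\varphi\in\mathrm{Diff}^j$, that $\dot C(0)$ is orthogonal to the orbit, and that $C(1)\in M^l$. Then $\varphi\in\mathrm{Diff}^l$ and $C$ is a smooth path in $M^l$.*
3. *The differential of $\mathrm{Exp}_c$ is everywhere Fredholm of index zero.*

*Proof.* In (1) and (2), Proposition 3.1 and Lemma 2.4 show that $z\in W^l$. So the initial position and velocity lie in $W^l$, and the whole geodesic is a smooth path in $M^l$.

For (3), restrict situation (I) to vectors $\zeta=(0,u)$. This shows that $D\mathrm{Exp}_c(tv)$, $0\le t\le1$, is a continuous family of semi-Fredholm operators. It starts at the identity, and the index is constant along it. ∎

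**Theorem 3.3 (Hopf–Rinow theorem for smooth shapes).** *Consider $G^j$, $j\ge2$, on curves, or the metric (2.1) on surfaces. Let $c_0,c_1$ be smooth immersions.*

1. *If $d(c_0,c_1)<\infty$, then a smooth minimal geodesic joins $c_0$ to $c_1$.*
2. *If $d([c_0],[c_1])<\infty$, then there are a smooth diffeomorphism $\varphi$ and a smooth geodesic from $c_0\circ\varphi$ to $c_1$ of length $d([c_0],[c_1])$.*

*Every minimizer of either problem in the Sobolev class is smooth. The same statements hold for $H^j$ and $\tilde H^j$, $j\ge2$, whenever the distance in question is less than $\sqrt\lambda\,(\operatorname{len}c_0+\operatorname{len}c_1)$.*

*Proof.* Minimize over paths in $M^j$ and, in (2), over $\varphi\in\mathrm{Diff}^j$. A minimizer is a geodesic. In (2), the first variation formula shows that it starts orthogonally to the orbit. By Theorem 3.2 it is smooth, so it is also minimal among smooth competitors.

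It remains to know that minimizers exist. For surfaces this is [BMW, Theorem 1.1]. For curves we use the direct method, as in [NPV, B1]. We need the following result of [B1]: on each $G^j$-ball of $M^j$, the metric is uniformly equivalent to the $W^j$ norm, and $|c'|$ is bounded away from zero.

Take a minimizing sequence of constant speed paths $C_i$ from $c_0\circ\varphi_i$ to $c_1$, with $\varphi_i=\mathrm{id}$ in (1). For $H^j$ and $\tilde H^j$, the hypothesis on the distance and the Lipschitz bound on $L$ keep the lengths of all intermediate curves in a compact subset of $(0,\infty)$. So in every case the paths have bounded $G^j$-energy and lie in a fixed $G^j$-ball about $c_1$.

A subsequence converges to a path $C$ in $M^j$, weakly in $W^{1,2}([0,1],W^j)$ and strongly in $C^0([0,1],W^r)$. By Definition 2.1, $A_{C_i}\dot C_i\rightharpoonup A_C\dot C$ in $L^2([0,1],Y_-)$, and hence in $L^2([0,1],Y)$. Thus $E(C)\le\liminf E(C_i)$.

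Finally, the $\varphi_i$ are uniformly bi-Lipschitz, so a subsequence converges uniformly to a homeomorphism $\varphi$ with $C(0)=c_0\circ\varphi$. Since $c_0$ has smooth local left inverses and $C(0)\in M^j$, we get $\varphi\in\mathrm{Diff}^j$. ∎

For $G^j$ and for (2.1), geodesics with smooth initial data exist for all times [BMM, B1, BMW]. So in the smooth category, $\mathrm{Exp}_c$ is defined on all of $T_cM$ and maps it onto the component of $c$. The directions orthogonal to the orbit already reach every shape in the component of $[c]$. We make no claim about minimal geodesics for $j=1$.

## 4 The local structure of $B$ according to the $H^j$ distance

We return to smooth curves, and now allow every $j\ge1$. Fix $c_*\in M$. We only assume that the seminorms $\|\cdot\|_c$ are parametrization invariant and that, whenever $\frac12\le\operatorname{len}c/\operatorname{len}c_*\le2$,
$$K_0^{-1}\int|D_s^jh|^2ds\ \le\ \|h\|_c^2\ \le\ K_0\int\big(|h|^2+|D_s^jh|^2\big)ds.\tag{4.1}$$
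This covers $H^j$, $\tilde H^j$ and $G^j$. With $j=1$ it also covers the elastic metrics $\int(a^2|(D_sh)^\perp|^2+b^2|(D_sh)^\top|^2)\,ds$, $a,b>0$, among them the square root velocity metric [SKJJ].

**Theorem 4.1 (No Hilbert charts).** *There is $\kappa_*>0$ such that the following holds for all small $R>0$. If $F$ is a uniformly continuous map from the ball of radius $R$ about $[c_*]$ in $B$ to a Hilbert space, then*
$$\inf\big\{\|F(X)-F(X')\|\ :\ d(X,X')\ge\kappa_*R\big\}=0 .$$

So no nonempty open subset of $B$, or of its completion, is uniformly homeomorphic to a subset of a Hilbert space. On a Hilbert manifold with a continuous Riemannian metric inducing the topology of the tangent spaces, charts are locally bi-Lipschitz. Hence *no such structure induces the distance $d$ on any open part of the completion*. For $G^j$, $j\ge2$, that completion is $M^j/\mathrm{Diff}^j$ [B1].

**Theorem 4.2 (Exactly one derivative is lost).** *Let the metric be $H^j$, $\tilde H^j$ or $G^j$, let $c_*$ be embedded, and let $\sigma\ge0$. For small $\rho>0$, the set of shapes*
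$$\{[c]:c\in M,\ \|c-c_*\|_{C^{j+\sigma}}<\rho\}$$
*admits a bi-Lipschitz embedding into a Hilbert space if and only if $\sigma\ge1$.*

We prove both theorems together. After rescaling, we may assume that $S^1=\mathbb R/\mathbb Z$ and $|c_*'|=1$. The letter $K$ and the symbol $O(\cdot)$ refer to constants that depend only on $c_*$, the metric, and the auxiliary functions $\nu,\chi$ fixed below.

### 4.1 Estimates on the distance

The vector $D_s^jc$ is a smooth function of the $j$-jet of $c$. For $j\ge2$ it equals $|c'|^{-j}$ times the normal part of $c^{(j)}$, plus terms of lower order. For $j=1$ it is $c'/|c'|$. In both cases Taylor's formula gives, for $u$ small in $C^j$,
$$D_s^j(c_*+u)=c_*^{(j)}+(u^{(j)})^\perp+\Gamma u+\mathcal R(u).\tag{4.2}$$
Here $\perp$ is the projection orthogonal to $c_*'$, and $\Gamma$ is a linear differential operator of order less than $j$. The remainder $\mathcal R$ is a smooth function of $x$ and of the $j$-jet of $u$, and it vanishes to second order at $u=0$.

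**Lemma 4.3.** *There is $\varepsilon_1>0$ with the following properties. Let $c_0,c_1$ be within $\varepsilon_1$ of $c_*$ in $C^j$.*

1. *We have $d([c_0],[c_1])\le K\|c_0-c_1\|_{W^j}$.*
2. *If a path of length $\delta\le\varepsilon_1$ joins $c_0$ to any curve $\tilde c$, then*
$$\big\||c_0'|^{1/2}-|\tilde c'|^{1/2}\big\|_{L^2}+\big\|D_s^jc_0-D_s^j\tilde c\big\|_{L^2}\le K\delta ,$$
*where $D_s$ is taken along each curve and the norms refer to $dx$.*

*Proof.* For (1), use the segment from $c_0$ to $c_1$. Along it, $D_s^j$ has uniformly bounded coefficients.

For (2), let first $j=1$ and put $q=c'/|c'|^{1/2}$. Under a deformation $h$ we have $\|\dot q\|_{L^2}^2\le\int|D_sh|^2ds$. Since $\operatorname{len}c=\|q\|_{L^2}^2$, a short path stays in the range where (4.1) holds, and $\|q_0-\tilde q\|_{L^2}\le K\delta$. The claim follows from the pointwise inequalities
$$\big||q_0|-|\tilde q|\big|\le|q_0-\tilde q|,\qquad |q_0|\,|D_sc_0-D_s\tilde c|\le2|q_0-\tilde q| .$$

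Now let $j\ge2$. At $c=c_*$, the Poincaré inequality gives $\|h'\|_{W^{j-1}}^2\le K\int|D_s^jh|^2ds$. By continuity this persists while $c'$ lies in a small $W^{j-1}$-ball about $c_*'$. A short path from $c_0$ therefore cannot leave this ball, and $\|c_0'-\tilde c'\|_{W^{j-1}}\le K\delta$. The map $c'\mapsto(|c'|^{1/2},D_s^jc)\in L^2$ is smooth, so it is Lipschitz on the ball if the ball is small enough. ∎

### 4.2 Curves that encode a torus

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|\cdot|$ denote the distance to $0$ in $\mathbb T$. Expectations and probabilities refer to independent uniformly distributed $\alpha,\beta\in\mathbb T^N$. The next lemma follows the method of [KN].

**Lemma 4.4.** *For every $N$ there are an integer $P$ with $8^N<P\le2\cdot8^N$ and a point $b\in\mathbb T^N$ with $Pb=0$, with the following property. Every continuous map $g$ from $\mathbb T^N$ to a Hilbert space with $g(\cdot+b)=g$ satisfies*
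$$\mathbb E\,\|g(\alpha)-g(\beta)\|^2\le7\sup_{|\alpha-\beta|_\infty\le N^{-1/2}}\|g(\alpha)-g(\beta)\|^2 .$$

*Proof.* Let $P$ be a prime in the stated range. If $k\in\mathbb Z^N$ and $\sum k_i^2\le N$, then $\sum|k_i|\le N$. So there are at most $2^N\binom{2N}N\le8^N$ such $k$.

For each such $k\neq0$, a random $b\in(P^{-1}\mathbb Z/\mathbb Z)^N$ satisfies $k\cdot b=0$ with probability $1/P$. We can therefore choose $b$ satisfying none of these relations. Then $\hat g(k)=0$ whenever $0<\sum k_i^2\le N$.

Let $\gamma$ be uniformly distributed in $[-N^{-1/2},N^{-1/2}]^N$. By Parseval's identity,
$$\mathbb E\,\|g(\alpha+\gamma)-g(\alpha)\|^2=2\sum_k(1-m_k)\|\hat g(k)\|^2,\qquad m_k=\prod_i\frac{\sin y_i}{y_i},\quad y_i=\frac{2\pi k_i}{\sqrt N}.$$
We have $|\sin y/y|\le e^{-\min(y^2,1)/6}$. Hence $m_k\le e^{-1/6}<6/7$ whenever $\sum k_i^2>N$. Comparing with $\mathbb E\|g(\alpha)-g(\beta)\|^2=2\sum_{k\ne0}\|\hat g(k)\|^2$ gives the result. ∎

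Fix a smooth unit normal field $\nu$ along $c_*$. Fix also $\chi\in C_c^\infty(0,1)$ such that $|\chi^{(j)}|\le1$, with equality outside a subset of $[0,1]$ of measure at most $1/100$.

To construct $\chi$, apply the difference operators with steps $a,2a,\dots,2^{j-1}a$ to the indicator function of an interval of length $a$. The result equals $\pm1$ on an interval of length $2^ja$, and it is the $j$-th derivative of a function supported there. Take $2^ja$ slightly less than $1$, translate, and mollify.

Let $N$ be even and $\varepsilon>0$ small. Let $\Omega$ be the least multiple of $PN$ with $\Omega\ge PN^{3/2}/\varepsilon$. For $\alpha=(\alpha_0,\dots,\alpha_{N-1})\in\mathbb T^N$ define
$$a_{pN+i}(\alpha)=|\alpha_i+pb_i|\qquad(p\in\mathbb Z,\ 0\le i<N),$$
$$w_\alpha(y)=\sum_{\mu\in\mathbb Z}a_\mu(\alpha)\chi(y-\mu),\qquad c_\alpha(x)=c_*(x)+\varepsilon\,\Omega^{-j}w_\alpha(\Omega x)\,\nu(x).$$
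The sequence $a_\mu(\alpha)$ has period $PN$, so $c_\alpha$ is a smooth closed curve. We call $[\mu/\Omega,(\mu+1)/\Omega)$ the $\mu$-th *cell*. A *block* is the union of the cells $pN,\dots,pN+N-1$. For random $\alpha$, the $N$ amplitudes of a block are independent and uniformly distributed in $[0,1/2]$.

Clearly $\|c_\alpha-c_*\|_{C^j}\le K\varepsilon$ and $\|c_\alpha-c_\beta\|_{C^j}\le K\varepsilon|\alpha-\beta|_\infty$. Moreover $w_\alpha(y+pN)=w_{\alpha+pb}(y)$. So for $0\le p<P$, the reparametrized curve $c_\alpha(\cdot+pN/\Omega)$ is within $KPN/\Omega\le K\varepsilon/\sqrt N$ of $c_{\alpha+pb}$ in $C^j$. Lemma 4.3(1) now gives
$$d([c_\alpha],[c_*])\le K\varepsilon,\qquad d([c_\alpha],[c_\beta])\le K\varepsilon|\alpha-\beta|_\infty,\qquad d([c_\alpha],[c_{\alpha+pb}])\le\frac{K\varepsilon}{\sqrt N}.\tag{4.3}$$

We next show that, for most pairs, no reparametrization brings the curves close.

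**Proposition 4.5.** *There are $\kappa>0$ and $N_0$ such that, for all even $N\ge N_0$ and all $0<\varepsilon\le\kappa$,*
$$\mathbb P\big(d([c_\alpha],[c_\beta])\ge\kappa\varepsilon\big)\ge\tfrac12 .$$

*Proof.* The constant $\kappa$ will be chosen small, and the constants $K$ do not depend on it. Take $N_0$ so large that $2N/\Omega\le\kappa\varepsilon$. By (4.2),
$$D_s^jc_\alpha(x)=c_*^{(j)}(x)+\varepsilon\,w_\alpha^{(j)}(\Omega x)\,\nu(x)+O(\kappa\varepsilon).\tag{4.4}$$
Outside a set $\mathcal T\subset S^1$ of measure at most $1/100$, we have $w_\alpha^{(j)}(\Omega x)=\pm a_\mu(\alpha)$ on the $\mu$-th cell. The set $\mathcal T$ does not depend on $\alpha$.

Suppose that a path of length less than $\kappa\varepsilon$ joins $c_\alpha$ to $c_\beta\circ\varphi$. Then $D_s^j(c_\beta\circ\varphi)=\varsigma\,(D_s^jc_\beta)\circ\varphi$, where the sign $\varsigma$ depends only on $j$ and the orientation of $\varphi$.

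*Step 1: most points are well matched.* By Lemma 4.3(2) and Chebyshev's inequality, outside a set of measure $1/100$ we have
$$|\varphi'(x)|\ge\tfrac12,\qquad\big|D_s^jc_\alpha(x)-\varsigma\,D_s^jc_\beta(\varphi(x))\big|\le K\kappa\varepsilon .\tag{4.5}$$
Call $x$ *good* if (4.5) holds and neither $x$ nor $\varphi(x)$ lies in $\mathcal T$. The points with $|\varphi'(x)|\ge1/2$ and $\varphi(x)\in\mathcal T$ have measure at most $2/100$. So the good points have measure at least $96/100$.

*Step 2: one block is well matched.* In at least $92\%$ of the blocks, good points fill at least half of the block. Fewer than half of the blocks have an image under $\varphi$ longer than $2N/\Omega$. Choose a block that is at least half good and whose image has length at most $2N/\Omega$. This image lies in $3N$ consecutive cells.

Choose a set $I$ of $N/2$ cells of the block, and a good point $x_\mu$ in each cell $\mu\in I$. Let $\mu'$ be the cell containing $\varphi(x_\mu)$. The map $\mu\mapsto\mu'$ is weakly monotone.

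Fix a point $x_0$ in the block. Both $x$ and $\varphi(x)$ vary by at most $\kappa\varepsilon$ over the block. Insert (4.4) in (4.5), take the scalar product with $\nu(x_0)$, and divide by $\varepsilon$. We obtain
$$\pm a_\mu(\alpha)=y\pm z\,a_{\mu'}(\beta)+O(\kappa)\qquad(\mu\in I),$$
with signs depending on $\mu$, where
$$y=\varepsilon^{-1}\big(\varsigma\,c_*^{(j)}(\varphi(x_0))-c_*^{(j)}(x_0)\big)\cdot\nu(x_0),\qquad z=\nu(\varphi(x_0))\cdot\nu(x_0).$$
We have $|z|\le1$, and the relation itself forces $|y|\le2$. Rounding $y$ and $z$ to multiples of $\kappa$ gives
$$\big|\pm a_\mu(\alpha)-y\pm z\,a_{\mu'}(\beta)\big|\le K_1\kappa\qquad(\mu\in I),\tag{4.6}$$
with $K_1$ independent of $\kappa,\varepsilon,N$.

*Step 3: counting.* By periodicity, the system (4.6) is specified by the following data.

| Datum | Number of choices, at most |
|---|---|
| the block, modulo $P$ | $P$ |
| the first of the $3N$ cells, modulo $PN$ | $PN$ |
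| the set $I$ | $2^N$ |
| the monotone map $\mu\mapsto\mu'$ | $2\cdot2^{4N}$ |
| the signs | $2^N$ |
| the rounded $y,z$ | $25\kappa^{-2}$ |

Since $P\le2\cdot8^N$, there are at most $200N\kappa^{-2}2^{12N}$ systems.

Fix one system and condition on $\beta$. Then (4.6) confines each of $N/2$ independent amplitudes to an interval of length $2K_1\kappa$. This has probability at most $(4K_1\kappa)^{N/2}$.

Choose $\kappa$ with $4K_1\kappa\le2^{-26}$. The probability that $d([c_\alpha],[c_\beta])<\kappa\varepsilon$ is then at most $200N\kappa^{-2}2^{-N}$, which is less than $1/2$ for large $N$. ∎

### 4.3 Conclusion of the proofs

Let $F$ be a Hilbert space valued map defined on the shapes $[c_\alpha]$, with nondecreasing modulus of continuity $\omega$. Put
$$f(\alpha)=F([c_\alpha]),\qquad g=\frac1P\sum_{p=0}^{P-1}f(\cdot+pb),\qquad\omega_N=\omega(K\varepsilon/\sqrt N).$$
By (4.3), we have $\|f-g\|\le\omega_N$ everywhere, and $\|g(\alpha)-g(\beta)\|\le\omega_N$ when $|\alpha-\beta|_\infty\le N^{-1/2}$. Since $g(\cdot+b)=g$, Lemma 4.4 gives
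$$\big(\mathbb E\,\|f(\alpha)-f(\beta)\|^2\big)^{1/2}\le(2+\sqrt7)\,\omega_N .$$
Combining this with Proposition 4.5, we find $\alpha,\beta$ such that
$$d([c_\alpha],[c_\beta])\ge\kappa\varepsilon,\qquad\big\|F([c_\alpha])-F([c_\beta])\big\|\le8\,\omega\big(K\varepsilon/\sqrt N\big).\tag{4.7}$$

*Proof of Theorem 4.1.* Take $\varepsilon=R/(2K)$. By (4.3), all the shapes $[c_\alpha]$ lie in the ball, for every $N$. Let $N\to\infty$ in (4.7). The theorem follows with $\kappa_*=\kappa/(2K)$. ∎

*Proof of Theorem 4.2.* Suppose first that $\sigma<1$, and fix an even $N\ge N_0$. Since $\Omega\le2PN^{3/2}/\varepsilon$,
$$\|c_\alpha-c_*\|_{C^{j+\sigma}}\le K\varepsilon\,\Omega^\sigma\longrightarrow0\qquad\text{as }\varepsilon\to0 .$$
So for small $\varepsilon$ all the $[c_\alpha]$ lie in the given set. If $F$ is $1$-Lipschitz, then (4.7) provides a pair whose distance is contracted by the factor $8K/(\kappa\sqrt N)$. As $N$ is arbitrary, $F$ is not bi-Lipschitz.

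For the converse it suffices to treat $\sigma=1$. Let $\pi$ be the nearest point projection from a tubular neighbourhood of $c_*$ to the parameter circle. If $\|c-c_*\|_{C^{j+1}}<\rho$, then
$$c\circ(\pi\circ c)^{-1}=c_*+u,\qquad u\cdot c_*'=0,\qquad\|u\|_{C^{j+1}}\le K\rho ,$$
and $u$ depends only on $[c]$. We show that $[c]\mapsto u\in W^j$ is bi-Lipschitz. One inequality is Lemma 4.3(1).

For the other, let $c_i=c_*+u_i$, $i=0,1$, be two such curves, and put $v=u_0-u_1$. Let a path of length $\delta$ join $c_0$ to $c_1\circ\varphi$. Since $d([c_0],[c_1])\le K\rho$, we may assume that $\delta\le\varepsilon_1$.

The metric controls $\sup|h|$, so $\sup|c_0-c_1\circ\varphi|\le K\delta$. Applying $\pi$ gives $\sup|\varphi-\mathrm{id}|\le K\delta$; in particular $\varphi$ preserves the orientation. Both $c_1$ and $D_s^jc_1$ are Lipschitz with uniform constants. So Lemma 4.3(2) yields
$$\|v\|_{L^2}+\|D_s^jc_0-D_s^jc_1\|_{L^2}\le K\delta .$$

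Differentiating $v\cdot c_*'=0$ shows that the tangential part of $v^{(j)}$ is bounded by lower derivatives of $v$. Hence (4.2) gives
$$\|v\|_{W^j}\le K\delta+K\|v\|_{W^{j-1}}+K\rho\|v\|_{W^j}.$$
Interpolate the middle term between $L^2$ and $W^j$, and take $\rho$ small. Then $\|v\|_{W^j}\le K\delta$. Taking the infimum over paths and over $\varphi$ completes the proof. ∎

**Remark 4.6.** Suppose the metric is invariant under rigid motions. Then Theorem 4.1 remains true when shapes are also taken modulo rigid motions. Indeed, the upper bounds (4.3) persist, and a rigid motion only changes the numbers $y,z$ in Proposition 4.5, over which the count already ranges.
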